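# The polarised LBK theorem beyond next-to-leading power to all orders in QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the soft limit of radiative amplitudes with polarised massive leptons through next-to-next-to-leading power, to all orders in $\alpha$. The result involves the non-radiative amplitude, the anomalous magnetic moments, explicit one- and two-loop soft functions, and one contact term whose coefficient is independent of the photon momentum. We further prove that at most $r$ soft loops contribute at the $r$-th subleading power, and we obtain the leading logarithm of every power from a closed, process-independent recursion. For the initial-state corrections to lepton pair production the recursion is solved exactly. The extra structure found by Kollatzsch and Ulrich in the polarised one-loop theorem is shown to be a spin precession that reduces to the non-radiative matrix element at any loop order.

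## 1 Introduction

A polarised electron beam at Belle II would turn $e^+e^-\to\tau^+\tau^-$ into a precise probe of the magnetic moment of the tau [2,3]. This requires radiative corrections with full spin dependence. Kollatzsch and Ulrich [1] calculated the dominant NNLO corrections for polarised beams, and the mixed corrections have since been studied for unpolarised scattering [4,5].

In such calculations, radiative loop amplitudes become numerically unstable for soft photons. Next-to-soft stabilisation [6] replaces them by their expansion in the photon energy $\xi$. At tree level, the next-to-leading power (NLP) is given by the Low–Burnett–Kroll (LBK) theorem [7], also for polarised particles [8]. The one-loop theorem [9] was extended to polarised leptons in [1], where a term appeared that was not expressed through the non-radiative matrix element. Engel then proved the unpolarised NLP theorem to all orders [10] and for several photons [11]. The magnetic term of the NLP amplitude was recently revisited at one loop [12].

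Less is known beyond NLP. The tree-level structure is understood at every power [13,14]. At loop level, the $\ln\xi$ term of the amplitude was found in [15] and the $\xi\ln^2\xi$ term in [16]; see also [17]. The whole tower $\xi^{r-1}\ln^r\xi$ has been derived for classical radiation [18]. For the quantum amplitude it has been argued to be $r$-loop exact, and a high-energy form has been conjectured [19].

In this paper, we improve the polarised theorem of [1] in three ways, each valid to all orders in $\alpha$.

1. We give the amplitude through next-to-next-to-leading power (NNLP) for arbitrary spin states, including the single logarithms and the non-logarithmic terms, eq. (27).
2. We prove that the N$^r$LP term contains at most $r$ soft loops, eq. (10), and determine its leading logarithm for every $r$, eq. (34).
3. We reduce the polarised NLP matrix element entirely to the non-radiative one, eq. (38).

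The NLP amplitude, the tree-level terms and the first two leading logarithms are contained in the work cited above. To our knowledge the remaining results are new. They are analytic, and we do not update the numerical predictions of [1].

Section 2 sets up the effective theory and bounds the number of soft loops. The NNLP theorem is derived in Section 3 and the leading logarithms in Section 4. Section 5 contains checks and the application to lepton pair production, and we conclude in Section 6.

## 2 Overview of the calculation

We consider a process with $n$ massive leptons at generic momenta $p_i=m_iv_i$, and one photon with momentum $k\propto\xi$ and conjugated polarisation vector $\varepsilon$. All particles are outgoing. An incoming one has $p_i\to-p_i$ and $Q_i\to-Q_i$, so that $\sum_iQ_i=0$. The charges $Q_i$ include the coupling.

As in [1,9,10], $k$ is smaller than all other scales, including the masses; in particular $|k\cdot p_i|\ll m_i^2$. We denote these scales collectively by $M$. A term of *order* $r$ carries $1/M^r$, scales as $\xi^{r-1}$ up to logarithms, and belongs to the N$^r$LP. We work in $d=4-2\epsilon$ dimensions and define

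$$
\omega_i=k\cdot v_i,\qquad f^{\mu\nu}=k^\mu\varepsilon^\nu-k^\nu\varepsilon^\mu,\qquad \varepsilon_i=\varepsilon-\frac{\varepsilon\cdot v_i}{\omega_i}k,\qquad J^\mu=\sum_iQ_i\frac{v_i^\mu}{\omega_i}.\tag{1}
$$

Note that $\varepsilon_i\cdot v_i=\varepsilon_i\cdot k=0$. On leg $i$, the symbol $\perp$ denotes projection with $g_\perp^{\mu\nu}=g^{\mu\nu}-v_i^\mu v_i^\nu$. We drop the leg index when it is unambiguous.

Let $\mathcal A_n$ be the on-shell renormalised non-radiative amplitude to all orders. Two operators act on it. The derivative $\nabla_i$ is defined by

$$
\mathcal A_n\Big(p_i=q+v_i\sqrt{m_i^2-q^2}\Big)=\Big[1+q\cdot\nabla_i+\tfrac12(q\cdot\nabla_i)^2+\dots\Big]\mathcal A_n,\qquad q\cdot v_i=0,\tag{2}
$$

where the spinor is carried along by the pure boost. Throughout, $\nabla_i$ acts only on $\mathcal A_n$. The spin operator $\Sigma_i^{\mu\nu}$ multiplies a barred spinor of leg $i$ by $\frac14[\gamma_\perp^\mu,\gamma_\perp^\nu]$ from the right, and an unbarred one by minus this matrix from the left. The Lorentz generator of leg $i$ is then $p_i^\mu\nabla_i^\nu-p_i^\nu\nabla_i^\mu+\Sigma_i^{\mu\nu}$.

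We use two standard inputs.

- Order by order in $\alpha$, the soft expansion is reproduced by heavy-lepton effective theory, that is, by the hard and soft regions [10,20].
- The infrared poles of an amplitude are removed by dividing by the Yennie–Frautschi–Suura factor $Z$ of its charged legs [21].

### 2.1 Effective theory

Each leg carries exactly one heavy particle, so we can describe it by quantum mechanics, as in the worldline approach of [23]. To remove factors of $i$, we write the position $x$ of the particle and its rest-frame time $\tau$ as

$$
Y=ix=t\,v+y,\qquad t=i\tau,\qquad y\cdot v=0.
$$

Derivatives are taken with respect to $Y$, and we set $G^{\mu\nu}=\partial^\mu A^\nu-\partial^\nu A^\mu$ and $E^\mu=G^{\mu\nu}v_\nu$. The external photon is the wave $A=\varepsilon\,e^{k\cdot Y}$. The only integral over it that we need is

$$
\int_0^\infty dt\,e^{\omega t}\,t^{\sigma-1}=\Gamma(\sigma)\,(-\omega-i0)^{-\sigma}.\tag{3}
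$$

The evolution operator is $T\exp(-\int dt\,H)$, with the Hamiltonian [22]

$$
H=Q\,v\cdot A-\frac{\pi^2}{2m}-\frac{(1+a)Q}{2m}\,\Sigma\cdot G+\frac{(1+2a)Q}{4m^2}\,\Sigma_{\mu\nu}\{E^\mu,\pi^\nu\}+\mathcal O(M^{-3}).\tag{4}
$$

Here $\pi=q-QA_\perp$, $[y^\mu,q^\nu]=g_\perp^{\mu\nu}$, $\Sigma\cdot G=\Sigma^{\mu\nu}G_{\mu\nu}$, and $a=F_2(0)$ is the exact anomalous magnetic moment in $d$ dimensions.

Operators containing $\partial_\mu G^{\mu\nu}$, such as the Darwin term, have been traded for multi-fermion operators using the photon equation of motion. Multi-fermion operators do not contribute. They close a loop of heavy lines only, whose integrand is polynomial in the transverse loop momentum. Closed lepton loops leave photon self-interactions with at least four field strengths.

The particles are created at $Y=0$ by the hard vertex and end in the state $q=0$. Without radiation all soft loops are scaleless, so (2) fixes the hard vertex to be

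$$
\Big[1+\sum_i\pi_i\cdot\nabla_i+\tfrac12\Big(\sum_i\pi_i\cdot\nabla_i\Big)^2\Big]\mathcal A_n+C^{\mu\nu}G_{\mu\nu}(0)+\mathcal O(M^{-3}).\tag{5}
$$

The process-dependent coefficient $C^{\mu\nu}$ does not depend on $k$. The non-relativistic normalisation of states adds a term proportional to $g_\perp^{\mu\nu}$ to $\nabla_i^\mu\nabla_i^\nu$. It drops out at NNLP because $\varepsilon_i\cdot k_\perp=0$.

Since $\sum_ip_i=-k$, we need $\mathcal A_n$ slightly off the momentum-conserving surface. Any smooth covariant extension may be used. Two extensions differ by a total-derivative operator, which does not contribute, and by operators containing $G$.

Finally, the photon propagator is $-g^{\mu\nu}\Delta(Y)$ with

$$
\Delta(Y)=\frac{K}{d-2}\,(Y^2)^{1-d/2},\qquad K=\frac{\mu^{2\epsilon}\,\Gamma(2-\epsilon)}{2\pi^{2-\epsilon}},\qquad Y^2=-x^2+i0.\tag{6}
$$

### 2.2 Counting soft loops

On each leg we choose the multipole gauge (cf. [24]),

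$$
v\cdot A(Y)=v\cdot A(tv)+\int_0^1dz\;y\cdot E(tv+zy),\qquad A_{\perp\nu}(Y)=\int_0^1dz\,z\,y^\mu G_{\mu\nu}(tv+zy).
$$

The term $v\cdot A(tv)$ exponentiates to a straight Wilson line. External photons attached to these lines give factors $\varepsilon\cdot J$, and contractions among the lines are scaleless. Otherwise the Wilson lines only source a background field $\bar G$.

All other vertices are monomials in $y$, $q$, $\Sigma$ and derivatives of $G$. Each $G$ is an external photon, is replaced by $\bar G$, or is contracted with another $G$. The free Hamiltonian $-q^2/2m$ gives $y(t)=y(0)+tq/m$. Between $|y=0\rangle$ and $\langle q=0|$ the contractions are therefore

$$
\langle y^\mu(t)y^\nu(t')\rangle=\frac{g_\perp^{\mu\nu}}{m}\min(t,t'),\qquad \langle y^\mu(t)q^\nu(t')\rangle=g_\perp^{\mu\nu}\,\theta(t-t'),\qquad\langle qq\rangle=0.\tag{7}
$$

We represent each term by a graph whose links are the contractions. Every factor $q\cdot\nabla$ and every field strength in the hard vertex counts as a separate vertex. Because spin matrices do not commute, we also join all spin-dependent vertices of a leg by a chain of links. The integrals then factorise over connected components, and a component without an external photon is scaleless.

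Consider a component with $N\ge1$ external photons and $N_\circ$ independent cycles. It has $N_V$ vertices, of which $N_b$ are photon self-interactions. Vertex $V$ has a coefficient of order $o_V$, and contains $q_V$ factors of $q$ and $G_V$ field strengths. Let $N_{yy}$, $N_\gamma$ and $N_\Sigma$ count the $yy$, photon and spin links. Every $q$ is contracted with a $y$. The heavy lines form a tree, so each photon propagator adds a loop and each self-interaction removes one. Hence the order $r$ and the number of soft loops $L$ satisfy

$$
\begin{aligned}
r&=\sum_Vo_V+N_{yy},\qquad L=\sum_VG_V-N-N_\gamma-N_b,\\
N_V-1+N_\circ&=N_{yy}+\sum_Vq_V+N_\gamma+N_\Sigma .
\end{aligned}\tag{8}
$$

Eliminating $N_{yy}+N_\gamma$ gives

$$
r-L=N-1+N_\circ+N_b-N_\Sigma+\sum_V\delta_V,\qquad\delta_V=o_V+1-q_V-G_V.\tag{9}
$$

We now go through all types of vertices.

- The vertices from $Q\,v\cdot A$ have $\delta_V=0$.
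- Any other operator in $H$ has mass dimension $o_V+1$, and each of its factors $\pi$ supplies one $q$ or one $G$. Thus $\delta_V$ is the number of explicit field strengths plus the number of derivatives acting on them. It vanishes only for operators built from $\pi$ alone, which the dispersion relation fixes to be the expansion of $\sqrt{m^2-\pi^2}$.
- Spin-dependent operators contain a field strength, so they have $\delta_V\ge1$. A leg with such vertices therefore contributes at least one to $\sum_V\delta_V-N_\Sigma$.
- In the hard vertex, $q\cdot\nabla$ has $\delta_V=1$ and a field strength has $\delta_V\ge2$.
- A self-interaction has $o_V\ge2G_V-4$ and $G_V\ge4$, so $\delta_V\ge1$.

We conclude that

$$
\boxed{\;L\le r-N+1.\;}\tag{10}
$$

Equality holds only for tree graphs built from $\sqrt{m^2-\pi^2}+Q\,v\cdot A$. These graphs solve the classical equations of spinless point charges with the Feynman propagator (6).

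For $r=1$ we recover the results of [10,11]: single emission is one-loop exact and correlated double emission is tree-level exact. From now on $N=1$.

## 3 LBK theorem for polarised particles at NNLP

### 3.1 Emission of the soft photon

On leg $i$ we replace $\varepsilon$ by $\varepsilon_i$. The difference is a pure gauge, which contributes exactly $Q_i(\varepsilon\cdot v_i/\omega_i)\mathcal A_n$.

Emission from the hard vertex (5) is polynomial in $k$ at fixed $\varepsilon_i$, so its loop corrections are scaleless. Emission from the leg is described by the term of $-H$ that is linear in the wave. With $u=\pi/m$, we obtain

$$
\begin{aligned}
\mathcal A_{n+1}={}&\Big\{\varepsilon\cdot J+\sum_iQ_i\Big[-\varepsilon_i\cdot\nabla_i-\tfrac12(\varepsilon_i\cdot\nabla_i)(k\cdot\nabla_i)+\int_0^\infty dt\,e^{\omega_it}\langle\mathcal V_i(t)\rangle\Big]\Big\}\mathcal A_n\\
&+f_{\mu\nu}C^{\mu\nu}+\mathcal O(\xi^2),
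\end{aligned}\tag{11}
$$

$$
\mathcal V_i=e^{k\cdot y}\Big[-\varepsilon_i\cdot u+\frac{1+a}{2m}f\cdot\Sigma\Big]+\frac{1+2a}{2m}\,\varepsilon_i\cdot\Sigma\cdot\Big(\omega u-\frac QmE\Big).\tag{12}
$$

The brackets $\langle\dots\rangle$ include all virtual soft photons. The last term of (12) is already of second order, so we have dropped its factor $e^{k\cdot y}$. We have also absorbed an ordering term, whose integral is a constant times $f\cdot\Sigma$, into $C^{\mu\nu}$.

Next we expand in cumulants. The free contractions (7) are of first order and proportional to $g_\perp$. They give $\langle(k\cdot y)^2\rangle_c=-\omega^2t/m$ and vanish when contracted with $\varepsilon_i$ and $k$. A leg that ends on a vertex costs $1/m$, either through $\langle yy\rangle$ or through the coefficient of $q$. Cumulants with three or more legs thus start at third order. To the required accuracy,

$$
\begin{aligned}
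\langle\varepsilon_i\cdot u\,e^{k\cdot y}\rangle&=\varepsilon_i\cdot\langle u\rangle\Big(1+k\cdot\langle y\rangle-\frac{\omega^2t}{2m}\Big)+\langle\varepsilon_i\cdot u\;k\cdot y\rangle_c,\\
\langle\Sigma\,e^{k\cdot y}\rangle&=\Sigma\Big(1+k\cdot\langle y\rangle-\frac{\omega^2t}{2m}\Big).
\end{aligned}\tag{13}
$$

The second line uses the fact, shown below, that $\bar G$ has no magnetic component on the leg. The spin therefore does not precess at first order.

It remains to find $\langle y\rangle$ at first order, and $\langle u\rangle$ and the connected correlator through second order.

### 3.2 Fields on the legs

A charge on the path $Y'$ generates the field $A^\mu=Q\int dY'^\mu\Delta(Y-Y')$. The background is hence $\bar G=\sum_j\bar G_j$ with

$$
\bar G_j^{\mu\nu}(Y)=-KQ_j\,(Y^\mu v_j^\nu-Y^\nu v_j^\mu)\int_0^\infty dt'\,\big[(Y-t'v_j)^2\big]^{-d/2}.\tag{14}
$$

For a pair of legs we define $\gamma=v_i\cdot v_j$, $w=v_j-\gamma v_i$, $D=1-2\gamma x+x^2-i0$ and

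$$
\phi_\sigma(\gamma)=\int_0^\infty dx\,x^\sigma D^{-d/2}=B(1+\sigma,d-1-\sigma)\;{}_2F_1\Big(1+\sigma,d-1-\sigma;\tfrac{d+1}2;\tfrac{1+\gamma}2\Big).\tag{15}
$$

We write $\phi=\phi_0$. A prime on $\phi_\sigma$ denotes the derivative $\phi'_\sigma=d\int dx\,x^{\sigma+1}D^{-d/2-1}$ with respect to $\gamma$.

All sums over $j$ include $j=i$. In that case $w=0$, the terms with $\phi'_\sigma$ are absent, and

$$
\phi_\sigma(1)=\Gamma(1-d)\Big[\frac{\Gamma(1+\sigma)}{\Gamma(2+\sigma-d)}+\frac{\Gamma(d-1-\sigma)}{\Gamma(-\sigma)}\Big].
$$

Integrating the $x$ derivatives of $(1-\gamma x)D^{-d/2}$ and of $xD^{-d/2}$ gives

$$
(\gamma^2-1)\phi'+(d-1)\gamma\phi=-1,\qquad d\int_0^\infty dx\,(1-\gamma x)D^{-d/2-1}=(d-1)\phi.\tag{16}
$$

In four dimensions $\phi$ is elementary,

$$
\phi=-\frac{\gamma+\psi}{2(\gamma^2-1)},\qquad
\psi=\begin{cases}\chi/\sinh\chi,&\gamma=-\cosh\chi,\\(i\pi-\chi)/\sinh\chi,&\gamma=\cosh\chi.\end{cases}\tag{17}
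$$

At $Y=tv_i$, the field (14) is proportional to $v_i^\mu v_j^\nu-v_i^\nu v_j^\mu$ and is purely electric in the rest frame of leg $i$. Setting $t'=xt$ and expanding to first order in $y$, we find

$$
\frac{Q_i}{m_i}\bar E(tv_i+y)=g_i\,t^{-2+2\epsilon}+\mathcal T_i\cdot y\;t^{-3+2\epsilon},\qquad
\frac{Q_i}{m_i}\Sigma_i\cdot\bar G=-2\,y\cdot\Sigma_i\cdot g_i\;t^{-3+2\epsilon},\tag{18}
$$

where

$$
g_i^\mu=\frac{KQ_i}{m_i}\sum_jQ_j\,\phi\,w^\mu,\qquad
\mathcal T_i^{\mu\nu}=\frac{KQ_i}{m_i}\sum_jQ_j\big(\phi'\,w^\mu w^\nu-\gamma\phi\,g_\perp^{\mu\nu}\big).\tag{19}
$$

At first order, each leg $j$ also carries a dipole. It couples as $\exp(-\frac12\int dt'\,B_j\cdot G)$ with

$$
B_j^{\mu\nu}=Q_j\big(\langle y_j^\mu\rangle v_j^\nu-\langle y_j^\nu\rangle v_j^\mu\big)-\frac{(1+a_j)Q_j}{m_j}\Sigma_j^{\mu\nu}.
$$

The first-order quadrupole is proportional to $g_\perp$. It couples only to $\partial_\perp\cdot E$ and drops out like the Darwin term. With $R=tv_i-t'v_j$, the dipole produces on leg $i$ the field

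$$
E^\mu=K\int_0^\infty dt'\Big[\frac{2B_j^{\mu\nu}}{(R^2)^{d/2}}-d\,\frac{R^\mu R_\rho B_j^{\rho\nu}-R^\nu R_\rho B_j^{\rho\mu}}{(R^2)^{d/2+1}}\Big]v_{i\nu}.\tag{20}
$$

For a displacement $\langle y_j\rangle=\hat y\,t'^\sigma$, we use $(1-\gamma x)(\gamma-x)=\gamma D+(\gamma^2-1)x$. This gives $(Q_i/m_i)E=\mathcal U_{ij}^{(\sigma)}\hat y\;t^{-3+2\epsilon+\sigma}$ with

$$
\mathcal U^{(\sigma)}_{ij}\hat y=\frac{KQ_iQ_j}{m_i}\Big\{\big[(2-d)\gamma\phi_\sigma+(1-\gamma^2)\phi'_\sigma\big]\hat y_\perp+\big[(d-2)\phi_\sigma+\gamma\phi_\sigma'\big](v_i\cdot\hat y)\,w\Big\},\tag{21}
$$

where $\perp$ refers to leg $i$. For the magnetic dipole, the second identity in (16) gives $E^\mu=(3-d)K\phi\,B_j^{\mu\nu}v_{i\nu}\,t^{-3+2\epsilon}$.

### 3.3 Motion of the legs

The Heisenberg equations of (4) are

$$
\frac{dy}{dt}=u+\mathcal O(M^{-2}),\qquad
\frac{du^\mu}{dt}=\frac Qm\Big[E^\mu+\tfrac12\{G_\perp^{\mu\nu},u_\nu\}\Big]-\frac{(1+a)Q}{2m^2}\,\partial_\perp^\mu(\Sigma\cdot G)+\mathcal O(M^{-3}).\tag{22}
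$$

The hard vertex (5) sets $\langle y(0)\rangle=\nabla$, and the final state sets $\langle u(\infty)\rangle=0$. At first order, (18) gives

$$
\langle y_i\rangle=\nabla_i+c_i\,t^{2\epsilon},\qquad c_i=\frac{g_i}{2\epsilon(2\epsilon-1)}.\tag{23}
$$

At second order, there are four contributions to the force:

1. The background gradient (18), evaluated on (23).
2. The dipole fields (20) of all legs, including leg $i$ itself.
3. The magnetic gradient in (22), which is given by (18).
4. The free fluctuations of the particle in the background.

For the last one, (7) gives $\langle y^\mu y^\nu\rangle=g_\perp^{\mu\nu}t/m$ and $\frac12\langle\{y^\mu,u^\nu\}\rangle=g_\perp^{\mu\nu}/2m$. Because $\sum_jQ_j=0$, the background obeys the vacuum Maxwell equations for $t>0$ in dimensional regularisation. The correction to $\bar E^\mu$ is thus

$$
\frac t{2m}\partial_\perp^2\bar E^\mu+\frac1{2m}\partial_{\perp\nu}\bar G^{\mu\nu}=-\frac{1}{2m}\big(t\,\partial_t^2+\partial_t\big)\bar E^\mu=-\frac{2(1-\epsilon)^2}{mt}\bar E^\mu.
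$$

The only other terms of this order correlate the fluctuations of the particle with its own fluctuating field. They are isotropic in the rest frame and cannot produce a vector. Altogether,

$$
\frac{d\langle u_i\rangle}{dt}=g_i\,t^{-2+2\epsilon}+h_i^{(1)}t^{-3+2\epsilon}+h_i^{(2)}t^{-3+4\epsilon},\tag{24}
$$

$$
\begin{aligned}
h_i^{(1)}={}&\mathcal T_i\cdot\nabla_i+\sum_j\mathcal U_{ij}^{(0)}\nabla_j+\frac{(1+a_i)\,\Sigma_i\cdot g_i-2(1-\epsilon)^2g_i}{m_i}\\
&+(1-2\epsilon)\frac{KQ_i}{m_i}\sum_j\frac{(1+a_j)Q_j}{m_j}\,\phi\;\Sigma_j\cdot v_i,\\
h_i^{(2)}={}&\mathcal T_i\cdot c_i+\sum_j\mathcal U_{ij}^{(2\epsilon)}c_j .
\end{aligned}\tag{25}
$$

The connected correlator in (13) needs an anisotropic insertion. At second order, the only one is the term $\frac m2\,y\cdot\mathcal T\cdot y\;t^{-3+2\epsilon}$ in $H$. Using (7),

$$
\langle\varepsilon_i\cdot u\;k\cdot y\rangle_c=-\frac{\varepsilon_i\cdot\mathcal T\cdot k}{m}\;t\int_t^\infty dt'\,t'^{-3+2\epsilon}=-\frac{\varepsilon_i\cdot\mathcal T\cdot k}{(d-2)\,m}\,t^{-1+2\epsilon}.\tag{26}
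$$

### 3.4 The soft theorem

We insert (13) and (23)–(26) into (11) and integrate with (3). In the last term of (12), we use $(Q/m)\langle E\rangle=d\langle u\rangle/dt$ and integrate by parts. The term $-\omega^2t/2m$ in the second line of (13) gives a constant times $f\cdot\Sigma$, which we absorb into $C^{\mu\nu}$.

With $\Omega_i=(-\omega_i-i0)^{-2\epsilon}$, the polarised LBK theorem through NNLP is

$$
\boxed{\begin{aligned}
\mathcal A_{n+1}={}&\varepsilon\cdot J\,\mathcal A_n-\sum_iQ_i\Big[\varepsilon_i\cdot\nabla_i+(1+a_i)\frac{f\cdot\Sigma_i}{2k\cdot p_i}+\Gamma(1+2\epsilon)\,\Omega_i\,\varepsilon_i\cdot c_i\Big]\mathcal A_n\\
&+\sum_iQ_i\Big[X_i^{(0)}+\Omega_iX_i^{(1)}+\Omega_i^2X_i^{(2)}\Big]\mathcal A_n+f_{\mu\nu}C^{\mu\nu}+\mathcal O(\xi^2).
\end{aligned}}\tag{27}
$$

The NNLP operators with zero, one and two soft loops are

$$
\begin{aligned}
X_i^{(0)}={}&-\Big[\tfrac12\,\varepsilon_i\cdot\nabla_i+(1+a_i)\frac{f\cdot\Sigma_i}{2k\cdot p_i}\Big]k\cdot\nabla_i,\\[1ex]
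X_i^{(1)}={}&-\Gamma(1+2\epsilon)\Big[(\varepsilon_i\cdot c_i)(k\cdot\nabla_i)+(1+a_i)\frac{f\cdot\Sigma_i}{2k\cdot p_i}\,k\cdot c_i\Big]\\
&+\Gamma(1+2\epsilon)\,\frac{\omega_i}{m_i}\Big[(1+2a_i)\,\varepsilon_i\cdot\Sigma_i\cdot c_i-\epsilon\,\varepsilon_i\cdot c_i\Big]\\
&+\Gamma(2\epsilon)\,\frac{\varepsilon_i\cdot\mathcal T_i\cdot k}{(d-2)m_i}+\Gamma(2\epsilon-2)\,\omega_i\,\varepsilon_i\cdot h_i^{(1)},\\[1ex]
X_i^{(2)}={}&-\tfrac12\Gamma(1+4\epsilon)\,(\varepsilon_i\cdot c_i)(k\cdot c_i)+\Gamma(4\epsilon-2)\,\omega_i\,\varepsilon_i\cdot h_i^{(2)}.
\end{aligned}\tag{28}
$$

These expressions are exact in $\epsilon$ and hold for every spin state of the leptons and the photon. By (10), there are no further soft loops. All higher orders in $\alpha$ enter through $\mathcal A_n$, $a_i$ and $C^{\mu\nu}$.

The contact term is the non-universal part already present at tree level [13,14]. Every pole and every logarithm in $k$ is fixed by the non-radiative amplitude and the $a_i$.

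## 4 Leading logarithms at every power

Take a smooth family of phase-space points with $k\propto\xi$. By (10) and dimensional analysis, the N$^r$LP term of $\mathcal A_{n+1}/Z$ is

$$
\xi^{r-1}F(\xi,\epsilon),\qquad F=\sum_{L=0}^rF_L(\epsilon)\,\xi^{-2L\epsilon}.
$$

Expanding the $\xi$ dependence of the hard momenta only affects the terms with $L<r$. With $\theta=\xi\,d/d\xi$ we have

$$
\prod_{L=0}^{r}(\theta+2L\epsilon)F=0,\qquad\prod_{L=0}^{r-1}(\theta+2L\epsilon)F=r!\,(-2\epsilon)^rF_r\,\xi^{-2r\epsilon}.\tag{29}
$$

Since $F$ is finite as $\epsilon\to0$, its limit is a polynomial in $\ln\xi$ of degree at most $r$. The coefficient of $\ln^r\xi$ is $\lim_{\epsilon\to0}(-2\epsilon)^rF_r$.

According to Section 2.2, $\xi^{r-1-2r\epsilon}F_r$ equals $\varepsilon\cdot\mathcal S_r\,\mathcal A_n/Z$. Here $\mathcal S_r$ is the order-$r$ term of the classical current

$$
\sum_r\mathcal S_r^\mu=-\sum_jQ_j\int dY_j^\mu\,e^{k\cdot Y_j},\qquad
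m_i\frac d{dt}\frac{\dot y_i^\mu}{\sqrt{1+\dot y_i^2}}=Q_i\big[G^{\mu\nu}(Y_i)\dot Y_{i\nu}\big]_\perp,\tag{30}
$$

where a dot denotes $d/dt$ and $y_i(0)=\dot y_i(\infty)=0$. The leading logarithms are therefore independent of the spins and of the hard process. They sum to

$$
\frac{\mathcal A_{n+1}}Z\Big|_{\rm LL}=\varepsilon\cdot\mathcal J(k;\ln\xi)\,\frac{\mathcal A_n}Z,\qquad
\mathcal J(k;\Lambda)=\sum_r\Lambda^r\lim_{\epsilon\to0}(-2\epsilon)^r\mathcal S_r.\tag{31}
$$

Logarithmic trajectories were used for the retarded problem in [15,16,18]. With the Feynman propagator there is an additional effect: radiation emitted from the origin acts back on the legs. To include it we keep $k$ off shell and $\varepsilon$ arbitrary for the rest of this section.

Iterating (30) gives $y_i=\sum_{r\ge1}y_{i,r}\,t^{1-r+2r\epsilon}$ with $y_{i,1}=c_i$. We show by induction that $y_{i,r}=\mathcal O(\epsilon^{1-r})$ for $r\ge2$. Assume this up to order $r$. Among the factors $y$ and $\dot y$, only an undifferentiated $c_it^{2\epsilon}$ then has as many poles as its order.

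**The current.** At order $r$, the current of leg $j$ is a sum of integrals $\int dt\,t^{-l+2r\epsilon}e^{\omega_jt}$ multiplied by polynomials in $k$.

The only term with $l=0$ is $v_j^\mu(k\cdot c_j)^r/r!$, and its integral is finite. Every other term has $l\ge1$ and a coefficient $\mathcal O(\epsilon^{1-r})$. Its integral has a simple pole from $t\to0$, with a residue that is polynomial in $k$. Since $-2\epsilon c_j\to g_j$, it follows that

$$
\mathcal J^\mu=\sum_jQ_j\frac{v_j^\mu}{\omega_j}\,e^{\Lambda k\cdot g_j}+P^\mu(k;\Lambda),\tag{32}
$$

where $P^\mu$ is a polynomial in $k$ at each order in $\Lambda$.

**The field.** The potential of this current is obtained by replacing $k\to-\partial$ in the polynomials and $e^{\omega_jt'}\to-\Delta(Y-t'v_j)$ in the integrals. On a leg $i$ at $t>0$, the integral over $t'$ has the same endpoint pole as before. It has no other pole:

- it converges as $t'\to\infty$;
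- for $j\neq i$, the zeros of $D$ are simple and are regulated by the $i0$;
- for $j=i$, the singularity is $|t-t'|^{-2l'+2\epsilon}$, with integer $l'$, times a smooth function, and such a distribution is regular at $\epsilon=0$.

Thus the field of order $r$ is $\mathcal O(\epsilon^{-r})$. Its leading poles are those of the field of (32),

$$
\begin{aligned}
G^{\mu\nu}[\mathcal J](Y)={}&\sum_j\bar G_j^{\mu\nu}(Y-\Lambda g_j)+\big[\partial^\nu P^\mu(-\partial;\Lambda)-\partial^\mu P^\nu(-\partial;\Lambda)\big]\frac1{4\pi^2Y^2},\\
\bar G_j^{\mu\nu}(Y)={}&-\frac{Q_j}{2\pi^2}\,\frac{Y^\mu v_j^\nu-Y^\nu v_j^\mu}{(Y^2)^{3/2}}\;\phi\Big(\frac{Y\cdot v_j}{\sqrt{Y^2}}\Big).
\end{aligned}\tag{33}
$$

**The trajectory.** The acceleration at order $r+1$ is hence $\mathcal O(\epsilon^{-r})$. Its leading pole comes from $(Q_i/m_i)E(tv_i+c_it^{2\epsilon})$. Integrating twice divides by $(-r+2(r+1)\epsilon)(-r-1+2(r+1)\epsilon)$, which adds no pole for $r\ge1$. This completes the induction.

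To close the recursion, we integrate the current of leg $i$ by parts,

$$
-\int\varepsilon\cdot dY\,e^{k\cdot Y}=\frac{\varepsilon\cdot v}{\omega}+\int_0^\infty dt\,e^{k\cdot Y}\frac d{dt}\,\frac{\varepsilon_i\cdot\dot y}{\omega+k\cdot\dot y}.
$$

At the leading pole, the integrand is $e^{k\cdot Y}\varepsilon_i\cdot\ddot y/\omega$ with $Y=tv+c\,t^{2\epsilon}$. At order $r$, each term $e^{\omega t}t^{-l+2r\epsilon}$ integrates to $(2r\epsilon)^{-1}\operatorname{Res}_{t=0}(e^{\omega t}t^{-l})$ plus a finite part. Multiplying by $r(-2\epsilon)^r\Lambda^{r-1}$ and summing over $r$, we arrive at

$$
\boxed{\;\frac{\partial}{\partial\Lambda}\,\varepsilon\cdot\mathcal J=-\sum_i\frac{Q_i^2}{k\cdot p_i}\operatorname*{Res}_{t=0}\Big[e^{k\cdot Y}\,\varepsilon_{i\mu}\,G^{\mu\nu}[\mathcal J](Y)\,v_{i\nu}\Big]_{Y=tv_i+\Lambda g_i},\qquad\mathcal J\big|_{\Lambda=0}=J.\;}\tag{34}
$$

All quantities here are four-dimensional, and the expansion in $\Lambda$ precedes the residue. The half-line $j=i$ in (33) drops out. Each order in $\Lambda$ follows from the previous ones by differentiating the elementary function (17), so no loop integral remains.

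## 5 Results

We first present four analytic checks of (27).

**Known NLP soft function.** Writing the two integrals of [9] in position space and using

$$
(d-2)(\gamma^2-1)\phi=-\gamma-(d-3)\int_0^\infty dx\,D^{1-d/2},
$$

the soft function of [9] becomes $S(p_i,p_j,k)=-K\,\Gamma(2\epsilon-1)\,\Omega_i\,\phi\,\omega_j/m_i$. Since $\varepsilon_i\cdot w=-\omega_j(\varepsilon\cdot v_i/\omega_i-\varepsilon\cdot v_j/\omega_j)$, the NLP term with $c_i$ in (27) reproduces that result exactly in $\epsilon$.

**Infrared poles.** Up to a constant, $\ln Z=\sum_{i<j}Q_iQ_j\gamma\psi/(8\pi^2\epsilon)$. In four dimensions $(\gamma\psi)'=2\phi$, so that

$$
\nabla_i\ln Z=\frac{g_i}{2\epsilon},\qquad\nabla_i\nabla_i\ln Z=\frac{\mathcal T_i}{2\epsilon\,m_i}.
$$

The first relation makes $\nabla_i+\Gamma(1+2\epsilon)\Omega_ic_i$ finite once $Z$ is divided out. The second cancels the pole of the $\Gamma(2\epsilon)$ term in (28). The residues at $\omega_i=0$ are thus finite.

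The leading poles of $h_i^{(1)}$ and $h_i^{(2)}$ are equal and opposite, and $[\Gamma(2\epsilon-2)\Omega_i-\Gamma(4\epsilon-2)\Omega_i^2]/\epsilon$ contains no term $\epsilon^{-1}\ln\omega_i$. All remaining poles therefore have the form of the contact term, as they must.

**Momentum conservation.** Changing the extension of $\mathcal A_n$ by a term proportional to $b\cdot\sum_jp_j$ may only change $C^{\mu\nu}$. For the loop terms, this requires

$$
\mathcal T_i\cdot b+\sum_j\mathcal U_{ij}^{(0)}\big(b-(b\cdot v_j)v_j\big)=(d-2)(b\cdot v_i)\,g_i\tag{35}
$$

for every vector $b$. This identity follows from (16) and $\sum_jQ_j=0$.

**Unitarity.** The fluctuation terms can be obtained independently. Take scalars with constant $\mathcal A_n$. The one-loop discontinuity in $(p_i+k)^2$ is the eikonal current times the tree-level Compton amplitude.

Let $\hat\ell$ be the momentum of the cut photon, normalised to $\hat\ell\cdot v_i=1$. Integrating over its energy leaves the angular average of

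$$
(\varepsilon_i\cdot\zeta)\Big(1+\frac{k\cdot\hat\ell}{m_i}\Big)^{3-d},\qquad\zeta=\sum_jQ_j\frac{v_j-\gamma\hat\ell}{v_j\cdot\hat\ell}.
$$

Varying $v_i$ under the phase-space integral shows that the average of $(\varepsilon_i\cdot\zeta)(k_\perp\cdot\hat\ell)$ is $-k_\perp\cdot\partial_{v_i}/(d-2)$ applied to the average of $\varepsilon_i\cdot\zeta$. The latter average is the NLP term. Hence

$$
X_i^{(1)}=(1-2\epsilon)\,\frac{\Gamma(2\epsilon-1)}{m_i}\Big[\omega_i\,\varepsilon_i\cdot g_i-\frac{\varepsilon_i\cdot\mathcal T_i\cdot k}{d-2}\Big],\tag{36}
$$

which agrees with (28) for $\nabla=\Sigma=0$.

### 5.1 Polarised matrix elements

Let $\mathcal M_n(\{p_i,n_i\})=|\mathcal A_n|^2$, where $n_i$ are the polarisation vectors of the leptons. We choose a real basis for $\varepsilon$. The first two NLP terms in (27) are then real Lorentz generators and obey the Leibniz rule on $\mathcal A_n\mathcal A_n^*$.

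For $a_i=0$ they combine into the full generator of leg $i$. The part proportional to $a_i$ is a rotation in the rest frame. Together they act as

$$
\delta p_i^\mu=\frac{f^{\mu\nu}p_{i\nu}}{k\cdot p_i},\qquad
\delta n_i^\mu=\frac{(g^{\mu\rho}+a_i\,g_\perp^{\mu\rho})f_{\rho\nu}n_i^\nu}{k\cdot p_i}.\tag{37}
$$

This is the Bargmann–Michel–Telegdi precession [25] in the field of the emitted photon.

The sum over photon polarisations replaces $(\varepsilon\cdot J)\,\varepsilon^\mu$ by $-J^\mu$. With $J_i=J-(J\cdot v_i/\omega_i)k$, we find to all orders in $\alpha$

$$
\begin{aligned}
\mathcal M_{n+1}=-J^2\mathcal M_n+\sum_iQ_i\bigg\{&J_i\cdot\frac{\partial}{\partial p_i}+\frac{J^\mu(k\cdot n_i)-k^\mu(J\cdot n_i)}{k\cdot p_i}\,\big(g_{\mu\nu}+a_i\,g_{\perp\mu\nu}\big)\frac{\partial}{\partial n_{i\nu}}\\
&+2\,\Gamma(1+2\epsilon)\operatorname{Re}\big(\Omega_i\,J_i\cdot c_i\big)\bigg\}\mathcal M_n+\mathcal O(\xi^0).
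\end{aligned}\tag{38}
$$

The variation preserves $p_i^2$, $n_i^2$ and $n_i\cdot p_i$. Only physical polarisations of the non-radiative process are needed.

The one-loop formula of [1] contains an additional matrix element $\mathcal M_n^{(0),\prime}$, in which the spin density is replaced by $(\not p_i+m_i)\gamma_5$. It enters through

$$
\frac{Q_i^2}{8\pi^2}\Big(\frac{\partial\mathcal M_n^{(0)}}{\partial n_{i\mu}}-v_i^\mu\,\mathcal M_n^{(0),\prime}\Big).
$$

Because $(\not p_i+m_i)\not v_i=\not p_i+m_i$, we have $\mathcal M_n^{(0),\prime}=v_i\cdot\partial\mathcal M_n^{(0)}/\partial n_i$. The bracket is therefore the transverse derivative in (38), and its prefactor is $a_i=\alpha/2\pi$. The additional matrix element only removes an unphysical component of the derivative.

After crossing to incoming momenta, our spin term has the opposite overall sign to the final formula printed in [1]. The sign in (38) is forced by $\delta(n_i\cdot p_i)=0$ and agrees with the spinor identity from which [1] starts.

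Squaring (27) gives $\mathcal M_{n+1}$ through $\mathcal O(\xi^0)$. The contact term enters only as $-2\operatorname{Re}[(k_\mu J_\nu-k_\nu J_\mu)C^{\mu\nu}\mathcal A_n^*]$. Besides $\mathcal A_n$ and its derivatives, one thus needs at most six real numbers per non-radiative phase-space point and spin configuration.

### 5.2 Predictions for lepton pair production

We now specialise to the electronic corrections to $e^+e^-\to\tau^+\tau^-$ that were calculated in [1]. Soft photons couple only to the two incoming legs, with $Q_1=-Q_2$ and $\gamma=s/2m_e^2-1$.

With $\kappa=4\pi\alpha K/m_e$, eqs. (16), (19), (21) and (25) give

$$
g_i=-\kappa\,\phi\,w,\qquad
h_i^{(2)}=(d-2)\,\kappa\,\big[\phi(1)-\phi_{2\epsilon}(1)-\gamma\phi(\gamma)-\phi_{2\epsilon}(\gamma)\big]c_i .\tag{39}
$$

Inserted into $X_i^{(2)}$, this is the complete two-loop soft contribution to the real-virtual-virtual amplitude at NNLP.

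The recursion (34) can be solved in closed form. Both $g_i$ are projections of the single vector $b=-\kappa\phi\,(v_1+v_2)$. We claim that

$$
\mathcal J=J\,e^{\Lambda k\cdot b}.\tag{40}
$$

The field of this current is $\bar G(Y-\Lambda b)$. On leg $i$ we can write $Y=\tilde t\,v_i+\Lambda b$ with $\tilde t=t-\Lambda\,b\cdot v_i$, so that $(Q_i/m_i)E=g_i/\tilde t^{\,2}$. The right-hand side of (34) is then

$$
-e^{\Lambda k\cdot b}\sum_iQ_i\,\varepsilon_i\cdot b=(k\cdot b)\,\varepsilon\cdot J\,e^{\Lambda k\cdot b},
$$

which proves (40). Its $\Lambda^2$ term also follows directly from $X_i^{(2)}$ and (35).

In terms of $\xi=2E_\gamma/\sqrt s$ and $\beta=\sqrt{1-4m_e^2/s}$, we have $k\cdot b=\rho\,\xi$. For any polarisation of the beams and the taus, the leading logarithms of all powers therefore sum to

$$
\frac{\mathcal A_{n+1}}Z\Big|_{\rm LL}=\xi^{\rho\xi}\;\varepsilon\cdot J\,\frac{\mathcal A_n}Z,\qquad
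\rho=-\frac\alpha\pi\bigg[\frac{1+\beta^2}{2\beta^2}+\frac{(1-\beta^2)^2}{4\beta^3}\Big(i\pi-\ln\frac{1+\beta}{1-\beta}\Big)\bigg].\tag{41}
$$

At Belle II energies, $\rho=-\alpha/\pi$ up to corrections of order $m_e^2/s$.

In the high-energy limit, the $r$-th coefficient of (40) is $J\,(z_1+z_2)^r/r!$ with $z_i=(\alpha/\pi)\,k\cdot p_i/(p_1\cdot p_2)$. For two charged legs, the formula conjectured in eq. (2.6) of [19] has $z_1^r+z_2^r$ in place of $(z_1+z_2)^r$. The two expressions have the same residues at $k\cdot p_i=0$. For $r\ge2$ they differ by a polynomial in $k$ that is not suppressed at high energy.

## 6 Conclusion

We have extended the polarised LBK theorem from one loop and NLP to all orders in $\alpha$ and NNLP. The soft corrections at this power stop at two loops and are given exactly in $\epsilon$. At NLP, the polarised matrix element reduces completely to the non-radiative one, with the spins precessing according to the exact magnetic moment.

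At any power $r$, at most $r$ soft loops contribute. The leading logarithm is universal and follows from (34). For initial-state radiation in lepton pair production these logarithms exponentiate to (41).

The theorem requires $|k\cdot p_i|\ll m_i^2$, and we have not treated hard external photons. To use it for stabilisation at NNLP, the coefficient $C^{\mu\nu}$ must be matched for the process at hand. The remainder of the matrix element is then of relative size $\xi^3$ rather than $\xi^2$, up to logarithms. We have not carried out this matching or a numerical implementation.
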